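\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage{thmtools, thm-restate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\STA}[1]{\texttt{STA}_{#1}}
\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\E}{\mathbb{E}}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{A Short Proof that the Identity-Truthfulness Gap Exceeds One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A decision-maker inspects independent random rewards one at a time and may keep only one of them. The distributions of the rewards, called their \emph{identities}, are known, but their arrival order is not. An algorithm is \emph{identity-truthful} if it uses the identity of a reward only after it has decided on that reward. Ezra and Kantor~\citep{ezra:2026} proved that such an algorithm can obtain strictly more than half of the value of the best online algorithm that knows the order. Their proof characterizes the instances that are hard for single thresholds, combines three algorithms, and gives a ratio of $0.500001$.

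We give a short, self-contained proof of this theorem, with the ratio $\frac{10}{19}>0.526$. One deterministic rule handles all instances: post a price equal to $\frac{10}{19}$ of the expected maximum, and halve it as soon as the departure of a single reward could leave too little behind. The analysis needs only the classical split of a reward into revenue and surplus, and a few linear inequalities.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study the problem of selecting one of $n$ independent rewards that arrive online, each in its own box, from known distributions. By the prophet inequality~\citep{krengel:1977,krengel:1978}, an online algorithm can collect half of the expected maximum reward, and by a result of Samuel-Cahn~\citep{samuelcahn:1984}, one fixed threshold is enough for this. The factor $\frac12$ is tight against the expected maximum. It is therefore natural to ask what information an algorithm needs in order to do better against the \emph{optimum online}, the best online algorithm that is told the arrival order in advance.

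The answer depends on when the algorithm learns the \emph{identity} of a box, that is, the distribution of its reward. If the identity is revealed on arrival, a deterministic algorithm achieves a ratio of $\frac1\varphi\approx0.618$~\citep{ezra:2023}. If it is never revealed, no algorithm beats $\frac12$~\citep{ezra:2024}. Ezra and Kantor~\citep{ezra:2026} introduced the intermediate model in which the identity is revealed just after the decision on the box. They called algorithms in this model \emph{identity-truthful}, and called the best achievable ratio the \emph{identity-truthfulness gap}. Their main theorem states that this gap exceeds $\frac12$.

The following variation on the standard tight instance, and on Example~1 of~\citep{ezra:2026}, shows what an algorithm has to do in order to beat $\frac12$.

\begin{example}[when to lower the price]\label{ex:price}
Let Boxes A and A$'$ each contain a reward of $1$, and let Box B contain $\frac1\epsilon$ with a small probability $\epsilon$, and $0$ otherwise. Under the order A, B, A$'$, the optimum online obtains $2-\epsilon$, whereas every fixed price obtains at most $1$. Here the price has to start above $1$ and drop later.

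Now consider an instance with one empty box and one box that contains $\frac1\epsilon$ with probability $\epsilon$, and $1$ otherwise. If the second box arrives first, then a price above $1$ obtains at most $1$, against $2-\epsilon$ for the optimum online. Here the price has to be low from the start.

The maximum reward has the same distribution in both instances. They differ in that the first remains valuable after any one box is deleted, and the second does not.
\end{example}

\subsection{Our Contributions \& Techniques}
Our contribution is a simpler proof of the main theorem of~\citep{ezra:2026}, which also improves its constant from $0.500001$ to more than $0.526$.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is a deterministic identity-truthful algorithm whose identity-truthfulness gap is at least $\frac{10}{19}$. In particular, the identity-truthfulness gap exceeds $\frac12$.
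\end{restatable}

The algorithm applies the test suggested by Example~\ref{ex:price}. Scale the rewards so that the expected maximum is $19$. Call a set of boxes \emph{fragile} if, after one suitable box is deleted, the classical guarantee for the price $5$ on the other boxes is at most $2$. The algorithm posts the price $10$ until the set of remaining boxes is fragile, and posts the price $5$ from then on.

The analysis uses the timing of this switch in two ways. The switch is not too late: one step earlier the remaining set was not fragile, so the price $5$ still earns more than $2$. The switch is also not too early: in a fragile set, the boxes other than the deleted one are unlikely to meet the price $5$, so they rarely block a large reward. Each observation settles one of the two cases of the proof.

For comparison, the proof in~\citep{ezra:2026} expresses the guarantee of a single threshold as a concave function of its quantile. It then shows, by a stability argument, that if this function stays below $\frac12+\delta^2$, then the maximum reward is close to a constant plus a rare large value. Such instances are divided further according to whether one box has a large expectation. This leads to three algorithms, with three numerically tuned parameters and error terms in $\delta$. Our proof uses no quantiles, no stability argument and no classification of instances. It also applies directly to distributions with point masses.

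\subsection{Related Work}
\paragraph{Information Gaps.}
Ezra, Feldman, Gravin and Tang~\citep{ezra:2023} introduced the order-competitive ratio, in which identities are seen on arrival, and showed that $\frac1\varphi$ is optimal for deterministic algorithms. Chen, Sun and Tang~\citep{chen:2024} obtained $0.732$ using randomization. The impossibility result for algorithms that never see identities is due to Ezra, Feldman and Tang~\citep{ezra:2024}. For identity-truthful algorithms, Ezra and Kantor~\citep{ezra:2026} also proved an upper bound of $0.81$. We do not determine the exact value of the gap.

\paragraph{Online Benchmarks.}
Niazadeh, Saberi and Shameli~\citep{niazadeh:2018} showed that a single threshold cannot beat $\frac12$ against the optimum online, so the number of prices that we use cannot be reduced. Sun, Tang and Wang~\citep{sun:2025} beat $\frac12$ against this benchmark in online matching with an unknown order. Their proof, like that of~\citep{ezra:2026}, goes through the structure of nearly tight instances.

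\paragraph{Similar Techniques.}
Three ideas in our proof come from~\citep{ezra:2026}: starting with a high threshold and revising it once, monitoring the remaining boxes with one box left out (their Algorithm~2), and bounding the optimum online by cutting the sequence in two. Our Lemma~\ref{lem:fragile} is the counterpart of the second case of their Lemma~4, and our Lemma~\ref{lem:opt}(ii) is the counterpart of their Lemma~2. Our new step is to try leaving out \emph{every} remaining box, and to measure the others by what the low price guarantees on them. This is what makes the structural analysis unnecessary.

Chen, Sun and Tang~\citep{chen:2024} likewise start from the desired ratio times the expected maximum, and they use a two-threshold algorithm in their analysis. Claim~\ref{cl:sta} is the classical revenue and surplus bound~\citep{samuelcahn:1984,kleinberg:2012}; see~\citep{zhang:2026} for a recent account. Everything that we use is proved below.

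\subsection{Paper Organization}
Section~\ref{sec:model} fixes the model and the notation. In Sections~\ref{subsec:sta} and~\ref{subsec:fragile} we bound the reward of a single threshold, first on arbitrary sets and then on fragile sets. In Section~\ref{subsec:opt} we bound the benchmark. Section~\ref{subsec:alg} presents the algorithm and proves Theorem~\ref{thm:main}.

\section{Model}\label{sec:model}

\subsection{Preliminaries}
We use the model of~\citep{ezra:2026}. There are $n$ boxes with independent non-negative rewards, whose distributions $F=(F_1,\ldots,F_n)$ are known and have finite means. The boxes arrive in a fixed order $\pi$. We number them by arrival, so that $v_i$ is the reward seen at step $i$. After seeing $v_i$, an algorithm either accepts it and stops, or rejects it for good. An algorithm that rejects every box receives $0$.

An algorithm is \emph{identity-truthful} if its decision at step $i$ depends only on $F$, on $v_1,\ldots,v_i$, and on the identities of the first $i-1$ boxes. The benchmark $\OPT$ is the best online algorithm that knows both $F$ and $\pi$. It is deterministic, as it is given by backward induction. We use the name of an algorithm also for the reward that it receives.

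\begin{definition}[\citep{ezra:2026}]
For an identity-truthful algorithm $\ALG$, its \textbf{identity-truthfulness gap} is
$$\Gamma(\ALG)=\inf_F\min_\pi\frac{\E[\ALG]}{\E[\OPT]},$$
where $F$ ranges over instances whose rewards are not all almost surely zero.
\end{definition}

\subsection{Notations}
Let $Z=\max_i v_i$. Scaling all rewards by a common factor does not affect the ratio, so we normalize
$$\E[Z]=19.$$
This choice makes the constants of the algorithm integers. Since $\OPT\le Z$, we have $\E[\OPT]\le19$.

We write $[i]=\{1,\ldots,i\}$, and $R_i=\{i,\ldots,n\}$ for the set of boxes that remain at step $i$. For a set $B\subseteq[n]$ and a price $\tau$, the single-threshold algorithm $\STA{\tau}(B)$ goes over the boxes of $B$ in order of arrival and accepts the first reward that is at least $\tau$. We define
$$
q_\tau(B)=\prod_{i\in B}\Pr[v_i<\tau],\qquad
s_\tau(B)=\sum_{i\in B}\E[(v_i-\tau)^+],\qquad
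g_\tau(B)=\bigl(1-q_\tau(B)\bigr)\tau+q_\tau(B)\,s_\tau(B).
$$
These are the probability that nothing is accepted, the total \emph{surplus}, and the classical \emph{guarantee} of the price $\tau$. None of them depends on the order of the boxes within $B$. Note that $g_\tau(\emptyset)=0$.

\section{Identity-Truthfulness Gap Lower Bound}\label{sec:gap}

\subsection{Bounding the Reward of a Single Threshold}\label{subsec:sta}
We begin with the classical bound.

\begin{claim}\label{cl:sta}
For every set $B$ and price $\tau$, we have $\E[\STA{\tau}(B)]\ge g_\tau(B)$.
\end{claim}
\begin{proof}
An accepted reward $v_i$ is the sum of a revenue $\tau$ and a surplus $(v_i-\tau)^+$. Box $i\in B$ is reached with probability $q_\tau(B\cap[i-1])$, independently of $v_i$. Hence
\begin{equation}\label{eq:decomposition}
\E[\STA{\tau}(B)]=\bigl(1-q_\tau(B)\bigr)\tau+\sum_{i\in B}q_\tau(B\cap[i-1])\,\E[(v_i-\tau)^+].
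\end{equation}
The claim follows because $q_\tau(B\cap[i-1])\ge q_\tau(B)$.
\end{proof}

\subsection{Fragile Sets}\label{subsec:fragile}
We next define the sets on which the algorithm lowers its price, and show that on these sets the low price earns a large part of the total surplus.

\begin{definition}\label{def:fragile}
A set of boxes $B$ is \textbf{fragile} if $g_5(B\setminus\{m\})\le2$ for some $m\in B$.
\end{definition}

\begin{lemma}\label{lem:fragile}
If $B$ is fragile and $y=s_5(B)$, then $\E[\STA{5}(B)]\ge\min\left\{y,\ 2+\frac35y\right\}$.
\end{lemma}
\begin{proof}
Take $m$ as in Definition~\ref{def:fragile}, and let $C=B\setminus\{m\}$ and $q=q_5(C)$. From $5(1-q)+q\,s_5(C)\le2$ we get $q\ge\frac35$, and then $s_5(C)\le\frac2q<5$. In Equation~\eqref{eq:decomposition}, box $m$ is reached with probability at least $q$, and every other box is reached with probability at least $q_5(B)$. Therefore,
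\begin{align*}
\E[\STA{5}(B)]&\ge5\bigl(1-q_5(B)\bigr)+q_5(B)\,s_5(C)+q\,s_5(\{m\})\\
&\ge5(1-q)+q\,s_5(C)+q\,s_5(\{m\})\\
&=5(1-q)+qy,
\end{align*}
where the second inequality uses $q_5(B)\le q$ and $s_5(C)<5$. The last expression is linear in $q\in[\frac35,1]$, and its values at the two endpoints are $2+\frac35y$ and $y$.
\end{proof}

\subsection{Bounding the Reward of the Optimum Online}\label{subsec:opt}
Cut the sequence just before step $k$. An online algorithm that takes a reward from the first part gives up the surplus of the second part, which leads to the second bound below.

\begin{lemma}\label{lem:opt}
Let $k\in[n]$, $x=s_{10}([k-1])$ and $y=s_5(R_k)$. Then
$$\text{(i)}\quad x+y\ge9,\qquad\qquad\text{(ii)}\quad\E[\OPT]\le x+\max\{10,\ 5+y\}.$$
\end{lemma}
\begin{proof}
Let $X=\sum_{i<k}(v_i-10)^+$ and $Y=\sum_{i\ge k}(v_i-5)^+$, so that $\E[X]=x$ and $\E[Y]=y$. We have $v_i\le10+X$ for $i<k$, and $v_i\le5+Y$ for $i\ge k$. Thus $Z\le10+X+Y$, and taking expectations gives~(i).

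Let $A$ be the event that $\OPT$ accepts a box before step $k$. The same bounds on $v_i$ give
$$\OPT\le X+10\cdot\ind{A}+(5+Y)(1-\ind{A}).$$
The event $A$ is determined by $v_1,\ldots,v_{k-1}$, so it is independent of $Y$. Hence $\E[\OPT]\le x+10\Pr[A]+(5+y)(1-\Pr[A])$, which implies~(ii).
\end{proof}

\subsection{The Two-Price Algorithm}\label{subsec:alg}
We now combine these bounds to analyze Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Two-Price Algorithm (rewards scaled so that $\E[Z]=19$)}\label{alg:main}
\begin{algorithmic}[1]
\State $\tau\gets10$.
\For{$i=1,\ldots,n$}
    \State If $R_i$ is fragile, set $\tau\gets5$. \Comment{The price is never raised again.}
    \State If $v_i\ge\tau$, accept $v_i$ and stop.
\EndFor
\end{algorithmic}
\end{algorithm}

\maintheorem*
\begin{proof}
Let $\ALG$ be Algorithm~\ref{alg:main}. Whether $R_i$ is fragile depends only on the unordered collection of distributions in $R_i$, which is obtained from $F$ by removing the identities of the first $i-1$ boxes. Thus $\ALG$ is identity-truthful.

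Fix an instance and an arrival order, and let $k$ be the first step at which $R_k$ is fragile. This step exists because the singleton $R_n$ is fragile, and it does not depend on the realized rewards. Let $x$ and $y$ be as in Lemma~\ref{lem:opt}, and let
$$w=\E[\STA{5}(R_k)].$$
The algorithm runs $\STA{10}([k-1])$. With probability $q=q_{10}([k-1])$ this accepts nothing, and the algorithm then runs $\STA{5}(R_k)$. By independence and Claim~\ref{cl:sta},
$$\E[\ALG]\ge10(1-q)+qx+qw\ge\min\{10,\ x+w\}.$$
Since $\E[\OPT]\le19$, we have $10\ge\frac{10}{19}\E[\OPT]$. It remains to show that $19(x+w)\ge10\,\E[\OPT]$. Recall that $x+y\ge9$ by Lemma~\ref{lem:opt}(i).

\paragraph{Case 1: $y\le5$.}
Lemma~\ref{lem:fragile} gives $w\ge y$, so $x+w\ge9$. Moreover, $x\ge4$, which forces $k\ge2$. The set $R_{k-1}$ is not fragile, and $R_k$ is obtained from it by deleting one box, so Claim~\ref{cl:sta} gives $w\ge g_5(R_k)>2$. Therefore,
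$$19(x+w)=10x+9(x+w)+10w\ge10x+81+20>10(x+10)\ge10\,\E[\OPT],$$
where the last inequality is Lemma~\ref{lem:opt}(ii).

\paragraph{Case 2: $y>5$.}
Lemma~\ref{lem:fragile} gives $w\ge2+\frac35y$, so $x+w\ge2+\frac35(x+y)$. Therefore,
$$19(x+w)\ge10(x+y)+\tfrac75(x+y)+38\ge10(x+y)+50.6>10(x+y+5)\ge10\,\E[\OPT],$$
where the second inequality uses $x+y\ge9$, and the last is again Lemma~\ref{lem:opt}(ii).

\medskip
In both cases $\E[\ALG]\ge\frac{10}{19}\E[\OPT]$, and hence $\Gamma(\ALG)\ge\frac{10}{19}$.
\end{proof}

\end{document}
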